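\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mht}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hS}{\widehat{S}}
\newcommand{\Fuk}{\mathsf{Fuk}}
\newcommand{\Cohdg}{\mathsf{Coh}_{\operatorname{dg}}}
\newcommand{\muSh}{\mu\mathsf{Sh}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
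\newcommand{\fgmod}{\operatorname{mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\var}{\operatorname{var}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A short proof of hypertoric mirror symmetry]{A short proof of homological mirror symmetry for multiplicative hypertoric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the homological mirror symmetry theorem of Gammage, McBreen and Webster for multiplicative hypertoric varieties, including its comparison of t-structures. We construct generators of the Fukaya category from external powers of one microlocal sheaf on a chain of spheres, by taking homology along a torus bundle. Their endomorphism algebra then appears directly as a matrix of functions on the mirror. The mirror tilting bundle is treated by elementary toric geometry. We also exhibit a Stein potential whose skeleton is the expected union of toric varieties.
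\end{abstract}

\maketitle

\section{Introduction}

A multiplicative hypertoric variety is a reduction of a power of the surface $\{1+zw\neq0\}\subset\C^2$ by a unimodular torus $T$. It depends on two parameters in the dual torus $T^\vee$. The affine variety $\mht_{(1,1)}$ is usually singular; moving the first parameter deforms it, and moving the second resolves it. Gammage, McBreen and Webster \cite{GMW} proved that homological mirror symmetry exchanges these two operations. We give a simpler proof of their theorem.

\subsection{The Fukaya category}
For generic $\beta$ in the compact torus $T^\vee_\R$, the paper \cite{GMW} gives $\mht_{(\beta,1)}$ a Liouville structure, which we call the {\bf Dolbeault structure}. Its skeleton $\LL$ is a union of toric varieties, indexed by a finite set $W$ of characters of $T$. Let $S$ be the ring of functions on the moment fiber whose quotient is $\mht_{(1,1)}$, write $S_\chi$ for its weight spaces, and form the matrix algebra
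\[
A_\beta=\bigoplus_{\chi,\chi'\in W}S_{\chi-\chi'} .
\]

\begin{itheorem}\label{thm:A}
For generic $\beta\in T^\vee_\R$, the sum of the microstalk functors is an equivalence $\muSh_\LL(\LL)\cong D(A_\beta)$. It takes the perverse t-structure to the standard one, and it identifies $\Fuk(\mht_{(\beta,1)})$ with the category of perfect $A_\beta$-modules.
\end{itheorem}

The idea is as follows. The usual description of perverse sheaves on $(\C,0)$ turns a graded module over $\C[z,w,(1+zw)^{-1}]$ into a microlocal sheaf on an infinite chain of spheres. A power of this chain contains the total space of a principal bundle over $\LL$. We take external products of the microlocal sheaves given by free modules, restrict them to this bundle, and take homology along its fibers. The last step imposes exactly the moment map equations that define $S$.

\subsection{Homological mirror symmetry}
A generic stability parameter $\delta$ determines a crepant resolution $\mht_\delta$ of $\mht_{(1,1)}$, with a line bundle $\cO(\chi)$ for each character $\chi$. For $\beta\in T^\vee_\R$, the symbol $\mht_{(1,\beta)}$ denotes the noncommutative resolution $\End\big(\bigoplus_{\chi\in W}\cO(\chi)\big)$. We show that this algebra is $A_\beta$, and deduce the main theorem of \cite{GMW}.

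\begin{itheorem}\label{thm:B}
For generic $\beta\in T^\vee$ and generic $\delta$, there is an equivalence of dg categories
\[
\Fuk(\mht_{(\beta,1)})\cong\Cohdg(\mht_\delta).
\]
If $\beta\in T^\vee_\R$, both sides are equivalent to $\Cohdg(\mht_{(1,\beta)})=D^b(\fgmod A_\beta)$, and the perverse heart of the Fukaya category corresponds to $\fgmod A_\beta$.
\end{itheorem}

No Liouville structure is specified in \cite{GMW} when $\beta\notin T^\vee_\R$. For such $\beta$ we use the Stein structure of Appendix~\ref{sec:stein}. When $\beta\in T^\vee_\R$, both theorems hold for both structures, and the Dolbeault case does not use the appendix. We do not discuss the perverse schobers of \cite{GMW}.

\subsection{Relation with earlier work}
We keep the outline of \cite{GMW}: find a skeleton, apply the theorem of Ganatra, Pardon and Shende \cite{GPS3}, and compare with a tilting bundle. We use definitions from \cite{GMW}, but none of its results.

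On the A-side, \cite{GMW} describes perverse sheaves on each toric component by a quiver, compares polarizations using Stiefel--Whitney classes and the $J$-homomorphism, and computes a homotopy limit of module categories. The later paper \cite{MSZ} builds on that calculation. Our generators are defined globally from the start, so the only gluing takes place on a chain of spheres. The existence of the perverse t-structure, for which \cite{GMW} quotes \cite{CKNS}, becomes a consequence. We borrow one observation from the appendix of \cite{GMW}, written with C\^ot\'e and Hilburn: near any face, a projective object agrees with the projective of the nearest chamber. We finish from there with a shelling argument in place of their microsupport estimate. Section~\ref{sec:model} is an explicit equivariant case of Shende's embedding trick \cite{Sh}. Microlocal sheaves on symplectic reductions are studied more generally in \cite{NS2,LNS}.

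On the B-side, \cite{GMW} transfers the tilting bundle of \cite{MW}, found by quantization in characteristic $p$, across formal completions. We follow instead \v{S}penko and Van den Bergh \cite{SV2}, who obtain the additive tilting bundle by restriction from a toric variety. We prove the toric input directly. The vanishing argument is the familiar toric Frobenius trick, and the generation argument is the torus case of the method of \cite{SV1,HLS}.

Hu and Shende \cite{HS} recently showed that, for $\beta\in T^\vee_\R$, the Dolbeault structure and a K\"ahler Liouville form have equivalent Fukaya categories. Appendix~\ref{sec:stein} reaches the Stein case differently, by computing a skeleton.

\subsection{Notation and conventions}
Coefficients are complex. Sheaves are complexes of arbitrary rank, and functors on them are derived. Modules are right modules, and $\fgmod A$ consists of the finitely generated ones. We write $\Fuk$ for the split-closed triangulated wrapped Fukaya category, with the variance that makes Theorem~\ref{thm:gps} covariant. This choice is harmless, since exchanging $z$ and $w$ identifies $A_\beta$ with its opposite. Products of vectors in $\R^n$ are taken coordinatewise, and $\langle\,,\rangle$ is the standard pairing.

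\section{Multiplicative hypertoric varieties}\label{sec:mht}

Let $T\subset(\C^\times)^n$ be a subtorus containing no coordinate subtorus, with quotient $G$. Write $T_\R$ and $G_\R$ for the compact forms, $\ft\subset\R^n$ for the Lie algebra of $T_\R$, and $\ft_\Z=\ft\cap\Z^n$. Restriction of characters gives maps $\Z^n\to\ft^\vee_\Z$, $\R^n\to\ft^\vee$ and $(\C^\times)^n\to T^\vee$, all denoted $\res$. Put $\chi_i=\res(e_i)$ and $L=\ft^\perp\cap\Z^n$. We assume that $T$ is {\bf unimodular}: any subset of the $\chi_i$ that spans $\ft^\vee$ generates $\ft^\vee_\Z$.

A {\bf circuit} is a primitive vector $c\in\ft_\Z$ normal to a hyperplane spanned by some of the $\chi_i$. We call $\beta\in T^\vee$ {\bf generic} if $c(\beta)\neq1$ for all circuits, and $\delta\in\ft^\vee$ generic if $\langle c,\delta\rangle\ne0$ for all circuits. For generic $\beta$ and $h\in(\C^\times)^n$,
\begin{equation}\label{eq:generic}
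\res(h)=\beta\quad\Longrightarrow\quad\text{the $\chi_i$ with $h_i\neq1$ generate $\ft^\vee_\Z$.}
\end{equation}
Otherwise a circuit $c$ would annihilate these $\chi_i$, and $c(\beta)=\prod h_i^{c_i}$ would be $1$.

Now set $h_i=1+z_iw_i$ and
\[
\hS=\C[z_1,w_1,\dots,z_n,w_n][h_1^{-1},\dots,h_n^{-1}],\qquad
S=\hS/(h^\tau-1:\tau\in\ft_\Z).
\]
These rings are $\Z^n$-graded by $\deg z_i=e_i=-\deg w_i$. Each piece $\hS_m$ is free of rank one over $\C[h_1^{\pm1},\dots,h_n^{\pm1}]$, on the monomial of degree $m$ divisible by no $z_iw_i$. For a character $\chi$ we have $S_\chi=\bigoplus_{\res(m)=\chi}S_m$.

The variety $\mht_{(\beta,1)}$ is the affine quotient of $\{\res(h)=\beta\}\subset\Spec\hS$ by $T$. The resolution $\mht_\delta$ is the GIT quotient of $\Spec S$ at $\delta$, which we may take to be integral. A point is semistable when $\delta$ is a nonnegative combination of the weights of its nonzero coordinates $z_i,w_i$. For generic $\delta$ these weights span $\ft^\vee$, so at such a point $T$ acts freely and $\res(h)$ is a submersion. Thus $\mht_\delta$ is smooth, and it is projective over $\mht_{(1,1)}$.

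Until the proof of Theorem~\ref{thm:B}, we fix a generic $\beta=e^{2\pi ib}\in T^\vee_\R$, with $b\in\ft^\vee$. Let $V=\res^{-1}(b)\subset\R^n$. A {\bf chamber} is a nonempty set of the form
\[
\Delta_m=V\cap\big(m+(0,1)^n\big),\qquad m\in\Z^n .
\]
By \eqref{eq:generic}, the coordinates that are integral at a given point of $V$ are independent functions on $V$. So every open unit cube whose closure meets $V$ gives a chamber. The chambers modulo $L$ are indexed by
\[
W=W_b=\{\res(m):\Delta_m\neq\emptyset\}=\{\chi\in\ft^\vee_\Z: b-\chi\in\res((0,1)^n)\}.
\]

\section{Liouville structures and skeleta}

\subsection{Reductions of a basic space}\label{sec:basic}
The Dolbeault and Stein structures both arise from the following data.

\begin{definition}\label{def:basic}
A {\bf basic space} is a symplectic four-manifold $(\fZ,\omega)$ with a circle action, free outside one fixed point $o$, and with invariant functions $\mu,s\colon\fZ\to\R$ and $\theta\colon\fZ\to\R/\Z$ vanishing at $o$. Defining vector fields by $\iota_\xi\omega=d\mu$ and $\iota_\eta\omega=ds$, we require:
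\begin{enumerate}
\item $\xi$ generates the action, and $\kappa:=d\theta(\eta)$ is positive away from $o$;
\item $\LL_1=\{\mu=s=0\}$ is an immersed Lagrangian sphere whose only singularity is a transverse double point at $o$, and $\theta$ identifies $\LL_1/S^1$ with $\R/\Z$.
\end{enumerate}
\end{definition}

Let $\widetilde\fZ$ be the $\Z$-cover on which $\theta$ is real valued. The preimage $\widetilde\LL_1$ of $\LL_1$ is a chain of spheres, with nodes at integral $\theta$. On $\widetilde\fZ^n$ we regard $\mu,s,\theta,\kappa$ as vectors, and we set
\[
\widetilde X=\{\res(\mu)=\res(s)=0,\ \theta\in V\}/T_\R,\qquad X=\widetilde X/L,\qquad\LL=\{\mu=s=0\}\subset X.
\]
Thus $\LL$ is the base of a principal $(T_\R\times L)$-bundle
\begin{equation}\label{eq:bundle}
\varpi\colon\LL'=\{p\in\widetilde\LL_1^n:\theta(p)\in V\}\longrightarrow\LL .
\end{equation}

Where $\theta\in V$, \eqref{eq:generic} shows that $T_\R$ acts freely and that $\langle\kappa\tau,\tau\rangle$ is positive definite in $\tau\in\ft$. The components of $\res(\mu)$ and $\res(s)$ Poisson commute, and definiteness says that the condition $\theta\in V$ is transverse to the flows of the fields $\sum\tau_i\eta_i$. Hence $X$ is locally the symplectic reduction of $\fZ^n$ by these functions.

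For $v\in\ft^\perp$, let $v'\in v+\ft$ be the unique vector with $\kappa v'\in\ft^\perp$; it depends on the point. The field $\eta_v=\sum v_i'\eta_i$ is tangent to $X$, and is the Hamiltonian field of $\langle v,s\rangle$. It satisfies
\begin{equation}\label{eq:positive}
\langle d\theta(\eta_v),v\rangle=\langle\kappa v',v\rangle=\langle\kappa v',v'\rangle\geq0 .
\end{equation}
Suppose $\lambda=\iota_Z\omega$ is a primitive on $X$ with $\lambda(\xi_i)=-\mu_i$. Pairing $Z$ with $\xi_i$ and $\eta_v$ gives
\begin{equation}\label{eq:flow}
Z\mu=\mu,\qquad\langle v,Zs\rangle=-\lambda(\eta_v).
\end{equation}

\subsection{The Dolbeault structure}
Glue planes with coordinates $(x_j,y_j)$, $j\in\Z$, by the rules $y_{j+1}=x_j^{-1}$ and $x_{j+1}y_{j+1}=x_jy_j=:q$. The {\bf Tate curve} $\fZ$ is the quotient of the region where $|q|$ is small by the shift of charts. It is a basic space, with
\[
\omega=\Re(dx_j\wedge dy_j),\qquad q=s-i\mu .
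\]
The fields $\xi$ and $\eta$ generate the action $(x_j,y_j)\mapsto(tx_j,t^{-1}y_j)$ of $\C^\times$. For $\theta$ one takes the moment map of an invariant real analytic K\"ahler form, normalized to equal $j$ at the origin of the $j$th chart. (The form chosen in \cite{GMW} is that of Ooguri and Vafa. We need nothing else about it.)

Let $\psi\colon\widetilde X\to\R^n$ be a $G_\R$-invariant map that is equivariant for translation by $L$. Since $x_jdy_j=x_0dy_0-j\,dq$, the primitive
\[
\lambda_\psi=\sum_i\Re(x_0\,dy_0)_i-d\langle\psi,s\rangle
\]
descends to $X$. The Liouville form of \cite[\S3]{GMW} is $\lambda_\psi$ with $\psi=\theta+\text{const}$; the second term is the Hamiltonian correction written there as $\sum_a\mu_I^a\mu_K^a$. By definition, the Dolbeault structure on $\mht_{(\beta,1)}$ is transported by a diffeomorphism from the completion of the following domain.

\begin{proposition}\label{prop:dol}
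For small $\epsilon$, the set $\{|q|\leq\epsilon\}\subset X$ is a Liouville domain with skeleton $\LL$. After a Liouville homotopy that keeps the skeleton, each component of the smooth locus of $\LL$ has a {\bf cocore}: a properly embedded conic Lagrangian disk that meets $\LL$ just once, transversely, in that component.
\end{proposition}

\begin{proof}
By \eqref{eq:flow}, we have $Z\mu=\mu$ and $\langle v,Zs\rangle=\langle v+d\psi(\eta_v),s\rangle$. So the flow preserves the compact set $\LL=\{q=0\}$, and $Z|q|^2\geq|q|^2$ as long as
\begin{equation}\label{eq:convex}
\langle d\psi(\eta_v),v\rangle\geq-\tfrac12|v|^2\qquad\text{for all }v\in\ft^\perp .
\end{equation}
This holds for $\psi=\theta+\text{const}$ by \eqref{eq:positive}, which proves the first claim. Since \eqref{eq:convex} is a convex condition on $\psi$, it remains to find one solution of it that has cocores.

Fix a chamber $\Delta_m$. Put $m^+=m+(1,\dots,1)$, and let $u_i$ be the coordinate $y_{m_i+1}$ on the $i$th factor. Near the stratum over $\Delta_m$, the map $([u],q)$ to $G\times(\ft^\perp\otimes\C)=T^*G$ pulls the canonical one-form back to $\lambda_{m^+}$. It sends the stratum bijectively to the zero section. Indeed, for $a\in\Delta_m$ the function of $\log|u|\in\R^n$ with gradient $a-\theta$ is strictly convex and proper, so it has exactly one critical point on each coset of $\ft$. We thus obtain a symplectic chart near any compact part of the stratum.

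Choose a compactly supported $\varrho\colon G/G_\R=\R^n/\ft\to[0,1]$, equal to $1$ on an open set, and replace $\psi$ in the chart by $(1-\varrho)\psi+\varrho\,m^+$. The left side of \eqref{eq:convex} becomes
\[
(1-\varrho)\langle\kappa v',v\rangle-d\varrho(v)\langle m^+-\psi,v\rangle .
\]
As $\psi$ is bounded on the stratum, \eqref{eq:convex} holds if $\varrho$ varies slowly enough and $\epsilon$ is small. Where $\varrho=1$ the form is canonical, so the cotangent fibers there are cocores. For small $\epsilon$, the modifications for the finitely many chambers modulo $L$ have disjoint supports.
\end{proof}

\subsection{Polarizations}\label{sec:pol}
As in \cite{GMW}, fix an invariant field $\sigma$ of complex lines on the Tate curve which, near $o$, is tangent to the fibers of a coordinate projection $\pr\colon\C^2=T^*\C\to\C$. The product field $\sigma^n$ descends to a Lagrangian subbundle of $T\fZ^n/T_\R$ along $X$. This bundle is the sum of $TX$ and a symplectic bundle trivialized by the isotropic frame $\sum\tau_i\xi_i$, $\sum\tau_i\eta_i$, where $\tau$ runs over a basis of $\ft$. So we obtain a stable polarization of $X$. It is the one used to define the Fukaya category.

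By the equivariant Weinstein neighborhood theorem, any basic space is isomorphic near $\LL_1$ to the self-plumbing of $T^*S^2$ at its poles, and hence to the Tate curve. We use such an isomorphism to define $\sigma$ near $\LL_1$ in general.

\section{Microlocal sheaves and the Fukaya category}

\subsection{Microlocal sheaves}\label{sec:micro}
A conic Lagrangian $\LL$ in a stably polarized exact symplectic manifold $(X,\sigma)$ carries a sheaf of dg categories $\muSh_\LL$, whose objects we call microsheaves \cite{Sh,NS}. All our Lagrangians are locally products of crosses $\{xy=0\}$ and smooth factors. We use three standard properties.

\begin{enumerate}
\item[(M1)] The sheaf $\muSh_\LL$ is natural under open embeddings and homotopies of $\sigma$. It is locally constant along the strata of $\LL$, and its restriction functors preserve colimits. It depends only on the symplectic germ of $(X,\LL,\sigma)$: two primitives vanishing on $\LL$ differ near $\LL$ by $df$ with $f|_\LL=0$, so they give isomorphic contactizations.

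\item[(M2)] In a cotangent bundle with its fiber polarization, $\muSh$ is the microlocalization of sheaves on the base. In particular, microsheaves have external products. Pullback along a submersion and pushforward along a closed embedding each identify $\muSh$ on the resulting Lagrangian with the inverse image of $\muSh$ on the original one \cite[\S6.6]{KS}.

\item[(M3)] Suppose $X\subset C\subset X'$, where $C$ is coisotropic and $X$ is complementary to its characteristic distribution $E$. Let $\Lambda\subset C$ be a Lagrangian that is a union of characteristic leaves, and put $\LL=\Lambda\cap X$. If the polarization of $X'$ is stably homotopic to $\sigma\oplus E$ along $X$, then $\muSh_\Lambda|_\LL\cong\muSh_\LL$.
\end{enumerate}

The last property is built into the definition, which embeds $X$ in a cosphere bundle and thickens $\LL$ along a Lagrangian subbundle of the normal bundle. By the coisotropic neighborhood theorem, a thickening of $\Lambda$ is also a thickening of $\LL$.

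\begin{theorem}[{\cite[Theorem 1.4]{GPS3}}]\label{thm:gps}
Let $X$ be a stably polarized real analytic Liouville manifold with subanalytic isotropic skeleton $\LL$. If $X$ admits homological cocores, then $\Fuk(X)$ is equivalent to the category of compact objects of $\muSh_\LL(\LL)$.
\end{theorem}

The hypothesis on cocores is invariant under Liouville homotopy. It holds if $X$ is Weinstein, or has cocores as in Proposition~\ref{prop:dol} \cite{GPS2,GPS3}.

At a smooth point of $\LL$, the stalk of $\muSh_\LL$ is equivalent to $D(\C)$. This defines the microstalk up to a shift. In the Dolbeault case the shift is fixed by moving $\sigma$, through complex Lagrangians, until it is transverse to $\LL$. The path does not matter, because the complex Lagrangian Grassmannian is simply connected. The {\bf perverse t-structure} of \cite{GMW,CKNS} consists of the objects whose microstalks lie in degrees $\leq0$, respectively $\geq0$. We will not assume that it is a t-structure. We need only the following way to recognize its normalization.

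\begin{lemma}\label{lem:balanced}
Suppose exactly two branches of $\LL$ meet at a point, and let $\cF_1,\cF_2$ be the germs of rank one, degree zero microsheaves supported on them. Then $\Hom(\cF_1,\cF_2)$ and $\Hom(\cF_2,\cF_1)$ both lie in degree one. This property determines the microstalk functors up to one overall shift.
\end{lemma}

\begin{proof}
In a holomorphic Darboux chart, the branches are the axes of $T^*\C$ times a zero section. So $\cF_1$ and $\cF_2$ come from shifts of the constant sheaf $\C$ and the skyscraper $\C_0$, and the two Hom spaces are lines whose degrees add up to $2$. The map $(x,y)\mapsto(y,-x)$, followed by a complex homotopy of polarizations, exchanges $\cF_1$ and $\cF_2$. So the degrees are equal. The last claim holds because any two chambers are joined by a chain of chambers meeting along facets.
\end{proof}

For a general basic space, we take this property as the definition of the perverse normalization. The rest of this section applies to any basic space.

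\subsection{An equivariant cotangent model}\label{sec:model}
We realize microsheaves on $\LL_1$ inside a cotangent bundle with a circle action. Products and quotients then become operations on ordinary sheaves. Shrink $\fZ$ to a neighborhood of $\LL_1$, and put $M=\fZ\times\R$.

\begin{lemma}\label{lem:model}
There are an equivariant embedding $\fZ\subset T^*M$ lying over $\fZ\times0$, a germ of invariant coisotropic submanifold $C\supset\fZ$, and an equivariant retraction $\rho\colon C\to\fZ$ along the characteristic leaves, such that:
\begin{enumerate}
\item $\Lambda=\rho^{-1}(\LL_1)$ is conic, and the moment map of $T^*M$ equals $\mu\circ\rho$ on $C$;
\item along $\fZ$, the fiber polarization is equivariantly homotopic to $\sigma\oplus\ker d\rho$;
\item near $o$, the functor $F\mapsto\pr^{-1}F\boxtimes\C_0$ identifies microsheaves on the axes of $T^*\C$ with sections of $\muSh_\Lambda|_{\LL_1}$.
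\end{enumerate}
\end{lemma}

\begin{proof}
Take an invariant primitive $\lambda_1$ that vanishes on $\LL_1$. Near $o$ it differs from the canonical form of $T^*\C$ by $df$, with $f$ invariant and zero on $\LL_1$. By cutting off $f$, we may assume that $\lambda_1$ is canonical near $o$.

The graph of $\lambda_1$ embeds $\fZ$ symplectically in $T^*\fZ$. Let $N$ be its symplectic normal bundle. The fiber polarization is transverse to both summands of $T\fZ\oplus N$, so it is the graph of an antisymplectic isomorphism $T\fZ\to N$. Let $E\subset N$ be the image of $\sigma$. Then $T\fZ\oplus N=\sigma\otimes_\R(\C\oplus\overline\C)$, and the fiber polarization and $\sigma\oplus E$ each have the form $\sigma\otimes\ell$ for a fixed Lagrangian plane $\ell\subset\C\oplus\overline\C$. A path between the two planes gives an equivariant homotopy between them.

The equivariant symplectic neighborhood theorem gives an invariant coisotropic $C'\supset\fZ$ with characteristic directions $E$, and a retraction $\rho'\colon C'\to\fZ$ along its leaves. By the relative form of that theorem, we may arrange that near $o$ this is the conormal bundle to the fibers of $\pr$, with its natural map to $T^*\C$. On $C'$ we have $\lambda_{\mathrm{can}}+dg=\rho'^*\lambda_1$, for an invariant function $g$ that vanishes on $\fZ$ and near $o$.

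Now pass to the cone. With coordinates $(t,r)$ on $T^*\R$, and with $\varphi$ the Liouville flow of $\lambda_1$, put
\[
C=\{(r\,p;\ g(p),r):p\in C',\ r\text{ near }1\},\qquad\rho=\varphi^{\log r}(\rho'(p)).
\]
The canonical form of $T^*M$ restricts to $r\rho'^*\lambda_1=\rho^*\lambda_1$ on $C$. Since $\dim C=7$, it follows that $C$ is coisotropic, that its leaves are the fibers of $\rho$, and that (1) holds. Along $\fZ$, the bundle $\ker d\rho$ differs from $E\oplus\R\partial_r$ by a shear, which gives (2). Near $o$, the Lagrangian $\Lambda$ is an open part of the product of $T_0^*\R$ with the pullback of the axes under $\pr$. So (3) follows from (M2).
\end{proof}

From now on, microsheaves on $\LL_1^n$ are sections of $\muSh_{\Lambda^n}|_{\LL_1^n}$, and we pull this sheaf of categories back to $\widetilde\LL_1^n$.

\begin{proposition}\label{prop:reduction}
The restriction of this sheaf to $\LL'$ is $\varpi^{-1}\muSh_\LL$, compatibly with the action of $L$.
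\end{proposition}

\begin{proof}
Work over the open part of $M^n$ where $T_\R$ acts freely. The equations $\res(\mu\circ\rho)=\res(s\circ\rho)=0$ cut out a coisotropic submanifold of $T^*M^n$ inside $C^n$. By Lemma~\ref{lem:model}(1), it lies in the zero level of the moment map of $T_\R$, so it descends to a coisotropic submanifold of $T^*(M^n/T_\R)$. By Section~\ref{sec:basic}, $X$ is complementary to its characteristic leaves. The conic Lagrangian $\Lambda^n/T_\R$ is a union of leaves and meets $X$ in $\LL$. The homotopy of Lemma~\ref{lem:model}(2) descends to the stable homotopy required in (M3); the extra trivial summands are those of Section~\ref{sec:pol}. Hence $\muSh_\LL=\muSh_{\Lambda^n/T_\R}|_\LL$. Now apply (M2) to the submersion $M^n\to M^n/T_\R$.
\end{proof}

\subsection{The chain of spheres and its powers}\label{sec:chain}
We recall the description of perverse sheaves on $(\C,0)$ from \cite{Ve,Be}. Let $F$ be a sheaf on $\C$ that is locally constant away from $0$. Write $\Psi$ for its stalk at $1$, and $\Phi$ for the cone of $F_0\to\Psi$. The sheaves with $\Psi$ and $\Phi$ in degree zero are equivalent to diagrams of vector spaces
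\[
\can\colon\Psi\rightleftarrows\Phi:\!\var,\qquad1+\var\circ\can\text{ invertible}.
\]
On the two punctured axes of $T^*\C$, such a sheaf microlocalizes to local systems with stalks $\Psi$ and $\Phi$. Their monodromies along the orbits of the rotation are $1+\var\circ\can$ and $1+\can\circ\var$. Finite rank is not needed here: extending a local system with monodromy $h$ over $0$ means giving a map from $F_0$ to the fiber of $h-1$, which is the same as factoring $h-1$.

The diagrams freely generated by a vector of $\Psi$ and by a vector of $\Phi$ correspond to
\[
P_\Psi=\exp_!\C,\qquad P_\Phi=\operatorname{fiber}(\exp_!\C\to\C).
\]
Since $\exp_!\C$ and $\C$ corepresent the stalks at $1$ and $0$, these two sheaves corepresent $\Psi$ and $\Phi$ in the derived sense.

The cylinder $\LL_1\setminus o$ is a circle bundle over an interval. By (M2), it carries a rank one microsheaf $O$ pulled back from the quotient of $M$ by the circle, unique up to isomorphism and shift. The functor $\sHom(O,-)$ identifies microsheaves on the cylinder with local systems. The sheaves $\C$ and $\C_0$ are rotation equivariant, so by Lemma~\ref{lem:model}(3), $O$ agrees with a shift of $\C$ at one end of the cylinder and with a shift of $\C_0$ at the other. Normalize $O$ to be $\C$ at the first end. Its perverse degree is constant along the cylinder, so Lemma~\ref{lem:balanced}, applied to the Tate curve, shows that it is $\C_0[-1]$ at the second. At both ends, $O$ is therefore the trivial local system in degree zero for the identifications given by $\Psi$ and $\Phi$. So these identifications agree with $\sHom(O,-)$, with no twist or shift.

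Consequently, a graded module $N$ over $\C[z,w,(1+zw)^{-1}]$ defines a microsheaf on $\widetilde\LL_1$. On the cylinder $j<\theta<j+1$ we take the local system $N_{-j}$ with monodromy $1+zw$. At the node $\theta=j$ we take the diagram $z\colon N_{-j}\rightleftarrows N_{1-j}:\!w$. There are no triple overlaps and no negative Ext groups on the overlaps, so morphisms also glue uniquely. The construction is thus a functor, and it takes grading shifts to deck translations.

Let $P_j$ come from the free module generated in degree $-j$, and for $m\in\Z^n$ put
\[
P_m=P_{m_1}\boxtimes\dots\boxtimes P_{m_n}\qquad\text{on }\widetilde\LL_1^n .
\]
For a microsheaf $\cF$, let $\cF_k$ be the stalk of the local system $\sHom(O^{\boxtimes n},\cF)$ over the open cube $k+(0,1)^n$. By construction,
\begin{equation}\label{eq:stalks}
(P_m)_k=\hS_{m-k},\qquad\text{with monodromies }h_1,\dots,h_n .
\end{equation}
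Each $f\in\hS_{m-k}$ gives a morphism $P_k\to P_m$ that multiplies these stalks by $f$. This assignment respects products and deck translations. Over its own open cube, $P_m$ is the free local system on one generator.

\begin{lemma}\label{lem:local}
Let $B\subset\R^n$ be a small open box centered at a point of $m+[0,1]^n$, and let $\cF$ be a microsheaf on $\theta^{-1}(B)$. Restriction to the open cube $m+(0,1)^n$ gives an isomorphism
\[
\Hom_{\theta^{-1}(B)}(P_m,\cF)\longrightarrow\cF_m .
\]
Moreover, $\cF=0$ if $\cF_k=0$ for every open cube that meets $B$.
\end{lemma}

\begin{proof}
Since $\muSh$ is locally constant along strata, we may slide the center of $B$ within its face of the cube. We bring each nonintegral coordinate close to a node, on the zero section of $T^*\C$. By Lemma~\ref{lem:model}(3) and (M2), $\cF$ is then a sheaf on a product of disks and annuli, constructible for the coordinate stratification. Each factor of $P_m$ is $P_\Psi$ or $P_\Phi$, and on an annulus it is $P_\Psi$.

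Consider external products in which each factor is $\exp_!\C$ or, on a disk, $\C$. Such a product is $f_!\C$ for a local homeomorphism $f$, and it corepresents $\Gamma(f^{-1}\cF)$, which is the stalk of $\cF$ on one stratum. Every stratum occurs. Passing to cones, we see that the external products of $P_\Psi$ and $P_\Phi$ are compact generators, and that Hom between two of them is the tensor product of the Hom spaces in each variable.

Both sides of our map preserve colimits in $\cF$, so we may take $\cF$ to be one of these generators. The map is then a tensor product of maps in one variable. Those are isomorphisms, because $P_\Psi$ and $P_\Phi$ corepresent $\Psi$ and $\Phi$. The last claim follows, since the $P_k$ generate.
\end{proof}

\subsection{The global calculation}

\begin{proposition}\label{prop:corep}
If $\Delta_m$ is a chamber, then $\Hom_{\LL'}(P_m,\cF)=\cF_m$ for every microsheaf $\cF$ on $\LL'$.
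\end{proposition}

\begin{proof}
We must compute the cohomology of the sheaf $\cH=\theta_*\sHom(P_m,\cF)$ on $V$. Partition $V$ into the sets
\[
H_k=V\cap\prod_iI_i,\qquad I_i=\begin{cases}(k_i,k_i+1]&\text{if }k_i>m_i,\\ [k_i,k_i+1]&\text{if }k_i=m_i,\\ [k_i,k_i+1)&\text{if }k_i<m_i.\end{cases}
\]
Thus $a\in H_k$ when $k$ labels the closed unit cube through $a$ that is nearest to $m$. If $k'$ labels any other closed cube through $a$, then each $k_i$ lies between $m_i$ and $k_i'$. Multiplication by the generating monomial of $\hS_{m-k}$ is therefore an isomorphism $\hS_{k-k'}\to\hS_{m-k'}$. So this monomial gives a map $P_k\to P_m$ that is an isomorphism near $\theta^{-1}(H_k)$. By Lemma~\ref{lem:local}, $\theta_*\sHom(P_k,\cF)$ is constant on the convex set $V\cap(k+[0,1]^n)$. Hence $\cH$ is constant on $H_k$, with stalk $\cF_k$.

Fix a point of $\Delta_m$. If $k\neq m$, each ray from this point meets $H_k$ in a half-open interval or not at all. Projecting to the sphere of rays, we get $\Gamma_c(H_k,\cH)=0$.

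Let $K_r$ be the union of the $H_k$ with $\sum|k_i-m_i|\leq r$. These sets are compact, their interiors exhaust $V$, and $K_r\setminus K_{r-1}$ is a topological disjoint union of sets $H_k$. So each restriction $\Gamma(K_r,\cH)\to\Gamma(K_{r-1},\cH)$ is an isomorphism, and $\Gamma(V,\cH)=\Gamma(H_m,\cH)=\cF_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $U\subset\LL$ be an open set over which the bundle \eqref{eq:bundle} is trivial. By Proposition~\ref{prop:reduction}, a microsheaf on $\varpi^{-1}(U)$ is a local system on $T_\R\times L$ with values in $\muSh_\LL(U)$. Pullback has a left adjoint, the homology of this local system. Restriction functors preserve colimits, so these local adjoints glue to a left adjoint $\varpi_\sharp$ of $\varpi^*$.

For a chamber $\Delta_m$, put $Q_\chi=\varpi_\sharp(P_m|_{\LL'})$. Since $L$ translates the $P_m$, this depends only on $\chi=\res(m)\in W$. By adjunction and Proposition~\ref{prop:corep},
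\[
\Hom(Q_\chi,\cF)=(\varpi^*\cF)_m .
\]
This is a microstalk functor on the component indexed by $\chi$. At a crossing of two branches, the rank one objects that these functors place in degree zero pull back to $\C\boxtimes O^{\boxtimes(n-1)}$ and $\C_0[-1]\boxtimes O^{\boxtimes(n-1)}$. The Hom spaces between those lie in degree one. So, after one overall shift, our functors have the perverse normalization, by Lemma~\ref{lem:balanced}. They preserve colimits, and by Lemma~\ref{lem:local} they jointly detect zero. Hence $Q=\bigoplus_{\chi\in W}Q_\chi$ is a compact generator of $\muSh_\LL(\LL)$.

Let $\chi'=\res(m')\in W$. Microstalks commute with homology along the fibers, and $O^{\boxtimes n}$ is pulled back from the quotient by $T_\R$. So \eqref{eq:stalks} gives
\[
\Hom(Q_{\chi'},Q_\chi)=\bigoplus_{l\in L}H_*\big(T_\R;\hS_{m-m'-l}\big)=\bigoplus_{l\in L}S_{m-m'-l}=S_{\chi-\chi'} .
\]
The middle equality holds because $\tau\in\pi_1(T_\R)=\ft_\Z$ acts by $h^\tau$, and each $\hS_k$ is free over $\C[\ft_\Z]$. Under this identification, the class of $f\in\hS_{m-m'-l}$ is the image under $\varpi_\sharp$ of $f\colon P_{m'+l}\to P_m$. Composition is therefore multiplication, and $\End(Q)$ is the algebra $A_\beta$, concentrated in degree zero.

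It follows that $\Hom(Q,-)$ is an equivalence $\muSh_\LL(\LL)\cong D(A_\beta)$. Since this functor is the sum of the microstalks, it takes the perverse subcategories to the standard t-structure. Finally, Proposition~\ref{prop:dol} and Theorem~\ref{thm:gps} identify the Fukaya category of the Dolbeault structure with the compact objects.
\end{proof}

\section{Tilting bundles and coherent sheaves}

Fix a generic $\delta$, and let $U\subset\C^{2n}$ be its semistable locus. Then $\mht_\delta$ is the base change of the toric variety $U/T$ along the map
\begin{equation}\label{eq:basechange}
\C[z_1w_1,\dots,z_nw_n]\longrightarrow\C[h_1^{\pm1},\dots,h_n^{\pm1}]/(h^\tau-1:\tau\in\ft_\Z),\qquad z_iw_i\mapsto h_i-1 .
\end{equation}

\subsection{The endomorphism algebra}

\begin{lemma}\label{lem:vanishing}
For $\chi,\chi'\in W_b$, we have $R\Gamma(\mht_\delta,\cO(\chi-\chi'))=S_{\chi-\chi'}$.
\end{lemma}

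\begin{proof}
Cover $U$ by nonvanishing loci of monomials, and let $K$ be the \v{C}ech complex of $\cO_U$, augmented by $\C[z,w]$. It is graded by exponents $(k,k')\in\Z^{2n}$. Each graded piece depends only on which entries of $(k,k')$ are negative.

The $T$-invariant part of $K$ is exact. Indeed, $U/T\to\C^{2n}/\!/T$ is a projective toric morphism, and it is birational because points with no zero coordinate have closed free orbits. For a proper birational toric morphism, the derived direct image of $\cO$ is $\cO$ \cite[Theorem 9.2.5]{CLS}.

We can write $\chi-\chi'=\res(a'-a)$ with $a,a'\in(0,1)^n$ rational. If $(k,k')$ has weight $\chi-\chi'$, then $(k+a,k'+a')$ has weight zero and is negative in the same entries. Some positive multiple of it is integral. So the part of $K$ of weight $\chi-\chi'$ is also exact.

This part is a bounded complex of flat $\C[z_1w_1,\dots,z_nw_n]$-modules, since $\C[z,w]$ is free over that ring. It therefore stays exact after the base change \eqref{eq:basechange}. The result is the \v{C}ech complex of $\cO(\chi-\chi')$ on $\mht_\delta$, augmented by $S_{\chi-\chi'}$.
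\end{proof}

\subsection{Generation}

\begin{lemma}\label{lem:generation}
The line bundles $\cO(\chi)$ with $\chi\in W_b$ generate $\Cohdg(\mht_\delta)$.
\end{lemma}

\begin{proof}
Every character lies in $W_b$ for some generic $b$, and the powers of the ample bundle $\cO(\delta)$ generate. So it suffices to show that the subcategory generated by $W_b$ does not depend on $b$.

The condition $\chi\in W_b$ says that $b-\chi$ is interior to the zonotope $\Pi=\res([0,1]^n)$. The facets of $\chi+\Pi$ lie on the walls $\langle c,\cdot\rangle\in\Z$, where $c$ is a circuit. Let $b_0$ lie on exactly one wall, with circuit $c$, and take nearby points with $\langle c,b_-\rangle<\langle c,b_0\rangle<\langle c,b_+\rangle$. By symmetry, it is enough to generate each $\chi\in W_{b_+}\setminus W_{b_-}$ from $W_{b_-}$.

For such a $\chi$, the point $b_0-\chi$ minimizes $c$ on $\Pi$. So it equals $\res(a)$ for some $a\in[0,1]^n$ with $a_i=0$ when $c_i>0$ and $a_i=1$ when $c_i<0$. For a subset $J$ of the support of $c$, put
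\[
\chi_J=\chi-\sum_{i\in J}\operatorname{sgn}(c_i)\chi_i .
\]
Replacing $a_i$ by $1-a_i$ for $i\in J$ shows that $b_0-\chi_J\in\Pi$. If $J\neq\emptyset$, this point does not minimize $c$, so the only facet that can contain it is the one maximizing $c$. Hence $\chi_J\in W_{b_-}$.

Among the coordinates $z_i,w_i$, take those whose weights pair with $c$ with the same sign as $\delta$ does. There is one for each $i$ in the support of $c$, and they have no common zero on $U$. So their Koszul complex is exact on $\mht_\delta$. After a twist, its terms are the $\cO(\chi_J)$, each occurring once, with $\cO(\chi)$ at one end. Thus the others generate $\cO(\chi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose first that $\beta\in T^\vee_\R$. By Lemmas~\ref{lem:vanishing} and~\ref{lem:generation}, $\bigoplus_{\chi\in W}\cO(\chi)$ is a tilting bundle on $\mht_\delta$, with endomorphism algebra $A_\beta$. On a smooth variety that is projective over an affine variety, the endomorphism algebra $A$ of a tilting bundle has finite global dimension, and the bounded derived category of coherent sheaves is $D^b(\fgmod A)$ \cite[Theorem 7.6]{HV}. So every object of $D^b(\fgmod A_\beta)$ is perfect, and Theorem~\ref{thm:A} gives
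\[
\Fuk(\mht_{(\beta,1)})\cong D^b(\fgmod A_\beta)\cong\Cohdg(\mht_\delta).
\]
The first equivalence takes the perverse heart to $\fgmod A_\beta$.

Proposition~\ref{prop:stein}(1) below replaces Proposition~\ref{prop:dol} for the Stein structure, so Theorem~\ref{thm:A} and this conclusion hold there too. By Proposition~\ref{prop:stein}(2), the Fukaya category of the Stein structure is the same for all generic $\beta\in T^\vee$.
\end{proof}

\appendix

\section{The Stein structure}\label{sec:stein}

On the surface $\{1+zw\neq0\}$, write $h=1+zw=e^{-s+i\vartheta}$ and put
\[
\phi=\tfrac12s^2+\tfrac12|h|^{-1/2}\big(|z|^2+|w|^2\big),\qquad\lambda_1=-d\phi\circ J .
\]
In the local functions $z'=zh^{-1/4}$ and $w'=wh^{-1/4}$, we have $2\phi=s^2+|z'|^2+|w'|^2$. So the exhausting function $\phi$ is strictly plurisubharmonic.

The surface is a basic space, with $\mu=|w'|^2-|z'|^2$ and $\theta=\vartheta/2\pi$. Condition (1) of Definition~\ref{def:basic} holds because $\eta=\nabla\vartheta$. For condition (2), note that $\LL_1$ is a circle bundle over $\{|h|=1\}$ pinched at $h=1$, and that its branches at the origin are $w'=\pm i\overline{z'}$.

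Let $\beta\in T^\vee$ be generic. By \eqref{eq:generic}, $\sum\phi_i$ is proper and strictly convex on each $T$-orbit in $\{\res(h)=\beta\}$, taken modulo $T_\R$. Hence
\[
\mht_{(\beta,1)}=\{\res(h)=\beta,\ \res(\mu)=0\}/T_\R ,
\]
and $\sum\phi_i$ descends to an exhausting real analytic K\"ahler potential on this quotient. This is the {\bf Stein structure}. Its Liouville form is the reduction of the sum of the forms $\lambda_1$, and its Liouville field $Z$ is the gradient of the potential. A small perturbation makes it Weinstein \cite{CE}. If $\beta\in T^\vee_\R$, the quotient is the manifold $X$ of Section~\ref{sec:basic}.

\begin{proposition}\label{prop:stein}\leavevmode
\begin{enumerate}
\item For generic $\beta\in T^\vee_\R$, the skeleton of the Stein structure is $\LL$.
\item The Stein structures for all generic $\beta\in T^\vee$ are of finite type and deformation equivalent, compatibly with their stable polarizations.
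\end{enumerate}
\end{proposition}

\begin{proof}
Since $Z\mu=\mu$, the skeleton and the critical points lie in $\{\mu=0\}$. Along the locus $\{\mu=0\}\setminus o$ of the surface, $\phi$ and its differential agree with those of
\[
f=\tfrac12s^2+r,\qquad r=|z'w'|=(2\cosh s-2\cos\vartheta)^{1/2}\geq|s| .
\]
There $\lambda_1=f_\vartheta\,ds-f_s\,d\vartheta$, and differentiation gives
\[
f_s=s+\frac{\sinh s}{r},\qquad f_{ss}+f_{\vartheta\vartheta}=1+\frac{\cosh s}{r}-\frac r4\geq1 .
\]

We first bound the critical points. At such a point, let $I=\{i:h_i\neq1\}$. By \eqref{eq:generic}, there is a vector $s^0$ supported on $I$ with $\res(s^0)=\res(s)=-\log|\beta|$. For each $I$ we choose it linearly in $\log|\beta|$. Varying $s$ in the direction $s-s^0$, with $\vartheta$ fixed and $\mu=0$, gives
\[
\sum_{i\in I}(s_i-s_i^0)\Big(s_i+\frac{\sinh s_i}{r_i}\Big)=0 .
\]
Each term is bounded below and tends to infinity with $|s_i|$. So the critical values are bounded, locally uniformly in $\beta$. If $\beta\in T^\vee_\R$, then $s^0=0$, and every critical point has $s=0$.

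Now let $\beta\in T^\vee_\R$. Rescale $\kappa$ to be $d\vartheta(\eta)$, which does not change the vectors $v'$. On $\{\mu=0\}$ we have $\kappa=1/(f_{ss}+f_{\vartheta\vartheta})\leq1$ and
\[
-\lambda_1(\eta)=\kappa f_s=s+\kappa es,\qquad e=\frac r4+\frac{s^{-1}\sinh s-\cosh s}{r}.
\]
(At $o$, both $\eta$ and $\kappa$ vanish, and we put $e=0$.) The second term of $e$ is $O(s)$, so $|e|\leq\frac34$ for small $s$. Apply \eqref{eq:flow} at a point of $X$ with $\mu=0$, taking $v$ to be the value of $s$ there. This gives $\langle s,Zs\rangle=|s|^2+\langle\kappa v',es\rangle$. By \eqref{eq:positive}, $|\kappa v'|^2\leq\langle\kappa v',v'\rangle=\langle\kappa v',s\rangle$, so $|\kappa v'|\leq|s|$. Therefore
\[
\tfrac14|s|^2\leq\langle s,Zs\rangle\leq\tfrac74|s|^2\qquad\text{when $\mu=0$ and $s$ is small.}
\]
It follows that the flow preserves $\LL$ in both time directions. Conversely, a gradient trajectory that is bounded in forward time accumulates only at critical points, so $s\to0$ along it. The lower bound then forces $s=0$. This proves (1).

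In particular, for $n=1$ and trivial $T$, the Liouville flow contracts the surface equivariantly into any neighborhood of $\LL_1$. So $\sigma$ extends invariantly over the whole surface. The recipe of Section~\ref{sec:pol} then stably polarizes $\mht_{(\beta,1)}$, continuously in generic $\beta\in T^\vee$. The generic locus is connected, being the complement of a complex hypersurface. Along a path in it, the critical values are uniformly bounded, so one large sublevel set of the potential gives a smooth family of Stein domains. This proves (2).
\end{proof}

\end{document}
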